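\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\Db}{\mathcal{D}^{\mathrm b}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\hd}{\mathsf{hd}}
\newcommand{\tl}{\mathsf{tl}}
\newcommand{\mc}{\operatorname{\mathsf{mod}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Mutation equivalence of internal perfect matchings]{A short proof of the mutation equivalence of \\ internal perfect matchings}
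\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Nakajima says that two internal perfect matchings of a consistent dimer model are mutation equivalent exactly when they lie over the same point of the perfect matching polygon.
We give a short proof from the definitions.
Over an interior point there is a strictly positive fractional matching, and heights measured from it can be lowered by mutations until only their fractional parts remain.
These fractional parts can be taken to be the same for all perfect matchings over the point.
The acyclicity of the truncated quiver, on which earlier proofs depend, becomes a consequence.
We also recover the derived equivalences between the associated $2$-representation infinite algebras.
\end{abstract}

\maketitle

\section{\bf Introduction}

A \emph{dimer model} $\Gamma$ is a polygonal cell decomposition of the torus $\TT=\RR^2/\ZZ^2$ whose nodes are colored black and white, with every edge joining nodes of different colors.
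A \emph{perfect matching} is a set of edges that covers each node exactly once.
Each perfect matching $D$ determines a lattice point $[D]$ in the plane, and the convex hull $\Delta$ of these points is the \emph{perfect matching polygon}.
This paper concerns the \emph{internal} perfect matchings, those for which $[D]$ is in the interior of $\Delta$.

\subsection{Background:\,Internal perfect matchings and their mutations}

The dual of $\Gamma$ is a quiver $Q$ with relations, and $D$ defines a grading on the resulting Jacobian algebra.
If $\Gamma$ is consistent and $D$ is internal, then the degree zero part $\calA_D$ is $2$-representation infinite (see \cite[Section~6]{AIR}, \cite[Proposition~3.5]{Nak}).
When $D$ contains every second edge around a face, we may exchange these edges for the remaining edges of that face.
This operation is called a \emph{mutation}, and it corresponds to $2$-APR tilting of $\calA_D$ \cite{IO}.
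One therefore wants to know which perfect matchings are connected by mutations.

\subsection{Main results}

Our purpose is to give a simple proof of the answer, which is the main theorem of Nakajima's paper \cite[Theorems~1.8 and 5.6]{Nak}.

\begin{theorem}[{see Theorem~\ref{thm_main}}]
\label{intro_main}
Two internal perfect matchings $D,D'$ of a consistent dimer model are mutation equivalent if and only if $[D]=[D']$.
\end{theorem}

The earlier proofs known to us have two stages.
The first shows that the quiver $Q_D$, obtained from $Q$ by deleting the arrows dual to $D$, is acyclic.
The second uses acyclicity to find mutations leading from $D$ to $D'$.
In \cite{Nak}, the first stage goes through moduli of quiver representations and crepant resolutions, and the second treats the discs and annuli bounded by $D-D'$ one at a time.

The closest earlier work is due to Propp, whose result on face twists of toroidal graphs \cite[Proposition~2.3]{Pro} is essentially Theorem~\ref{intro_main} in another language.
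On this elementary route, the first stage has to exclude both contractible and non-contractible oriented cycles (see \cite[Proposition~2.2]{Pro} for the latter).
The second stage is Pretzel's theorem on reorienting graphs \cite{Pre}, which Propp proves and refines by comparing the height functions of two orientations.
For cuts of quivers, related transitivity theorems are proved with heights in \cite{HI} and \cite{DG}.

Our proof has no first stage and never considers an oriented cycle.
The hypothesis that $[D]$ is interior is used once, to write down a strictly positive fractional matching $w$ over $[D]$ as a convex combination.
With heights measured from $w$, a highest vertex can always be mutated.
We also do not need to steer $D$ towards $D'$: lowering the highest vertex again and again takes both of them to one explicit perfect matching.
The only facts used are the definition of cellular homology and the connectedness of $Q$.

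Several ingredients are borrowed.
Height functions go back to Thurston \cite{Thu}.
Real heights relative to a fractional reference, and the lowering of their maxima, appear in \cite{Pro}.
There the reference is the average over the class under study, and its strict positivity is deduced from acyclicity by a separate sequence of moves.
The projection from fractional matchings to $\Delta$ is standard (see \cite[Subsection~3.4]{GK}), and fractional parts are used to study source-to-sink moves in \cite{DMR}.
Our contribution is the shortcut: we obtain the reference directly from the interior point, and then reduce heights modulo $1$.

For completeness we also deduce the following application, for which we claim no novelty (see \cite[Theorem~6.1]{Nak}, \cite[Theorem~7.2 and Remark~7.3]{IU}).

\begin{theorem}[{see Theorem~\ref{thm_derived}}]
\label{intro_derived}
If $D,D'$ are internal perfect matchings of a consistent dimer model and $[D]=[D']$, then $\calA_D$ and $\calA_{D'}$ are derived equivalent.
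\end{theorem}

Section~\ref{sec_pre} contains the definitions.
We prove Theorem~\ref{intro_main} in Section~\ref{sec_mutation} and Theorem~\ref{intro_derived} in Section~\ref{sec_derived}.
Only the last section relies on results from the literature.

\subsection{Notation and Conventions}

Every node of a dimer model has valency at least two (in \cite{Nak} it is at least three).
For $x\in\RR$ we write $\{x\}=x-\lfloor x\rfloor$, and we apply this notation to functions pointwise.
Algebras are over an algebraically closed field $\kk$ of characteristic zero, and $\mc A$ is the category of finitely generated left $A$-modules.
Paths and morphisms are both composed from left to right.

\section{\bf Preliminaries on dimer models}
\label{sec_pre}

\subsection{The dual quiver}

The quiver $Q=(Q_0,Q_1)$ has a vertex for each face of $\Gamma$ and an arrow $a\colon\tl(a)\to\hd(a)$ across each edge, with the white node on its right.
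It is finite and connected.
We identify vertices with faces and arrows with edges.

Orient the edges of $\Gamma$ from white to black, and the faces clockwise.
The real cellular $2$-chains and $1$-chains of $\TT$ are then the functions on $Q_0$ and on $Q_1$ respectively, and the boundary of $f\colon Q_0\to\RR$ is
\[
(\partial f)(a)=f(\hd(a))-f(\tl(a)).
\]
A $1$-chain is closed if and only if its values on the edges at each node add up to $0$.

\subsection{Fractional matchings}

A \emph{fractional matching} is a function $w\colon Q_1\to\RR_{\ge0}$ whose values on the edges at each node add up to $1$.
It is \emph{positive} if it vanishes nowhere.
The indicator function $d_D$ of a set $D\subset Q_1$ is a fractional matching exactly when $D$ is a perfect matching.

Fix a perfect matching $D_0$.
For a fractional matching $w$, the chain $w-d_{D_0}$ is closed, and we denote its class by $[w]\in\mathrm{H}_1(\TT,\RR)\cong\RR^2$.
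The map $w\mapsto[w]$ respects convex combinations.
We put $[D]\coloneqq[d_D]\in\ZZ^2$, and $\Delta$ is the convex hull of these points.
By the definition of homology,
\begin{equation}
\label{eq_homology}
[w']=[w]\quad\Longleftrightarrow\quad w'=w+\partial f\ \text{ for some } f\colon Q_0\to\RR.
\end{equation}

\begin{definition}[{see \cite[Definition~2.2]{Nak}}]
A dimer model is \emph{consistent} if there is a function $\sfR\colon Q_1\to\RR_{>0}$ such that $\sfR$ has sum $2$ over the edges at each node, and $1-\sfR$ has sum $2$ along the boundary of each face.
\end{definition}

The first condition says that $\sfR/2$ is a positive fractional matching.
This is all that Theorem~\ref{intro_main} requires.

\section{\bf Mutations of perfect matchings}
\label{sec_mutation}

\begin{definition}[{see \cite{IO,HI}, \cite[Definition~5.1]{Nak}}]
Let $D$ be a perfect matching.
A vertex $k$ is a \emph{strict source} for $D$ if $D$ contains every arrow with head $k$ and no arrow with tail $k$.
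In this case, the \emph{mutation} $\lambda_k^+(D)$ is obtained from $D$ by replacing the arrows with head $k$ by those with tail $k$.
Interchanging heads and tails defines a \emph{strict sink} and the inverse mutation $\lambda_k^-$.
Perfect matchings joined by a sequence of mutations are \emph{mutation equivalent}.
\end{definition}

In terms of the indicator function $\delta_k$ of the vertex $k$, the definition reads
\begin{equation}
\label{eq_mutation}
d_{\lambda_k^\pm(D)}=d_D\mp\partial\delta_k.
\end{equation}
Since $\partial\delta_k$ is a boundary, $\lambda_k^\pm(D)$ is a perfect matching and $[\lambda_k^\pm(D)]=[D]$.

\begin{theorem}
\label{thm_main}
Let $\Gamma$ be a dimer model that has a positive fractional matching, for instance a consistent one.
Two internal perfect matchings $D,D'$ of $\Gamma$ are mutation equivalent if and only if $[D]=[D']$.
\end{theorem}

\begin{proof}
We have just seen that mutations preserve $[D]$.
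Conversely, suppose that $[D]=[D']=p$ is an interior point of $\Delta$.

\medskip
\noindent{\bf(Step1)} \emph{There is a fractional matching $w$ with $[w]=p$ and $0<w(a)<1$ for all $a\in Q_1$.}

Let $r$ be a positive fractional matching.
For small $\varepsilon>0$ the point $p+\varepsilon(p-[r])$ lies in $\Delta$, so it equals $[u]$ for a convex combination $u$ of indicator functions of perfect matchings.
Then
\[
w\coloneqq\frac{u+\varepsilon r}{1+\varepsilon}
\]
is a positive fractional matching with $[w]=p$.
Its values are less than $1$ because each node has at least two edges.

\medskip
\noindent{\bf(Step2)} \emph{Let $E$ be a perfect matching with $d_E=w+\partial f$, where $f\ge0$. Then $E$ is mutation equivalent to a perfect matching with indicator function $w+\partial\{f\}$.}

We use induction on $\sum_{i\in Q_0}\lfloor f(i)\rfloor$.
If this sum is $0$, then $f=\{f\}$.
Otherwise, let $k$ be a vertex at which $f$ is maximal, so that $f(k)\ge1$.
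By maximality,
\[
d_E(a)\ge w(a)>0\ \text{ if }\hd(a)=k,
\qquad
d_E(a)\le w(a)<1\ \text{ if }\tl(a)=k.
\]
Hence $k$ is a strict source for $E$.
By \eqref{eq_mutation}, the indicator function of $\lambda_k^+(E)$ is $w+\partial(f-\delta_k)$.
The function $f-\delta_k$ is nonnegative and has the same fractional part as $f$, so the induction hypothesis finishes this step.

\medskip
\noindent{\bf(Step3)}
By \eqref{eq_homology} we can write $d_D=w+\partial f$ and $d_{D'}=w+\partial f'$.
After adding constants, we may assume that $f$ and $f'$ are nonnegative and that both take integer values at one chosen vertex.
Since $\partial(f-f')=d_D-d_{D'}$ is integer valued and $Q$ is connected, $f-f'$ is integer valued.
Thus $\{f\}=\{f'\}$, and (Step2) takes $D$ and $D'$ to the same perfect matching.
\end{proof}

The acyclicity of $Q_D=(Q_0,Q_1\setminus D)$ was not used above, but it can now be read off.

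\begin{corollary}[{cf.\ \cite[Proposition~3.5]{Nak}}]
\label{cor_acyclic}
If $\Gamma$ is as in Theorem~\ref{thm_main} and $D$ is internal, then $Q_D$ is acyclic.
\end{corollary}

\begin{proof}
Write $d_D=w+\partial f$ as above.
For $a\notin D$ we have $(\partial f)(a)=-w(a)<0$, so $f$ strictly decreases along every arrow of $Q_D$.
\end{proof}

\begin{example}
Take the dimer model with four square faces in \cite[Figure~1]{Nak}.
Its quiver has vertex set $\ZZ/4\ZZ$ and two arrows $i\to i+1$ for each $i$.
There are four internal perfect matchings $E_0,\dots,E_3$, where $E_i$ consists of the two arrows with head $i$.
We can take $w$ to be the constant $\frac14$.
Starting from $E_1$, (Step2) changes $(f(0),f(1),f(2),f(3))$ as follows:
\[
\left(\tfrac34,\tfrac32,\tfrac54,1\right)
\xrightarrow{\lambda_1^+}
\left(\tfrac34,\tfrac12,\tfrac54,1\right)
\xrightarrow{\lambda_2^+}
\left(\tfrac34,\tfrac12,\tfrac14,1\right)
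\xrightarrow{\lambda_3^+}
\left(\tfrac34,\tfrac12,\tfrac14,0\right).
\]
These functions represent $E_1,E_2,E_3,E_0$, and the last one is their common fractional part.
\end{example}

\section{\bf Derived equivalences of truncated Jacobian algebras}
\label{sec_derived}

Let $\Gamma$ be consistent.
For an arrow $a$, let $p_a^+$ and $p_a^-$ be the paths from $\hd(a)$ to $\tl(a)$ that complete $a$ to the cycle around its white node and its black node respectively.
The \emph{Jacobian algebra} is $B\coloneqq\kk Q/\langle p_a^+-p_a^-\mid a\in Q_1\rangle$.
For a perfect matching $D$, the relations are homogeneous for the degree $d_D$, and $\calA_D\subset B$ is the degree zero part.
If $D$ is internal, then $\calA_D$ is finite dimensional by Corollary~\ref{cor_acyclic}.

We quote two standard results.
To state the first, fix a vertex $k$, and let $a$ and $b$ range over the arrows with $\hd(a)=k$ and $\tl(b)=k$.
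Define $W_{ba}\in e_{\hd(b)}\kk Qe_{\tl(a)}$ by $p_a^+-p_a^-=\sum_b bW_{ba}$, where $e_i$ is the trivial path at $i$.
Let $S_k$ and $S_k'$ be the one-dimensional left and right modules at $k$ on which all arrows act by zero.
Then the sequences
\begin{gather}
0\to Be_k\xrightarrow{\cdot b}\bigoplus_b Be_{\hd(b)}\xrightarrow{\cdot W_{ba}}\bigoplus_a Be_{\tl(a)}\xrightarrow{\cdot a}Be_k\to S_k\to0,
\label{eq_left}\\
0\to e_kB\xrightarrow{a\cdot}\bigoplus_a e_{\tl(a)}B\xrightarrow{W_{ba}\cdot}\bigoplus_b e_{\hd(b)}B\xrightarrow{b\cdot}e_kB\to S_k'\to0
\label{eq_right}
\end{gather}
are exact.
They are the one-sided forms of the Calabi--Yau resolution of $B$ (see \cite[Chapter~7]{Bro} and \cite{Dav}, together with \cite{Boc} for the equivalence of the consistency conditions).

The second is Rickard's theorem \cite{Ric}.
Let $T$ be a perfect complex over a finite dimensional algebra $A$.
If $\Hom(T,T[n])=0$ for all $n\ne0$ and the thick subcategory generated by $T$ contains $A$, then $\Db(\mc A)\cong\Db(\mc\End(T))$.

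The complex used below is a dual form of the $2$-APR tilting module of \cite{IO}.

\begin{theorem}
\label{thm_derived}
Let $D,D'$ be internal perfect matchings of a consistent dimer model with $[D]=[D']$.
Then $\Db(\mc\calA_D)\cong\Db(\mc\calA_{D'})$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm_main}, it suffices to treat $D'=\lambda_k^-(D)$.
Then $k$ is a strict sink for $D$ and a strict source for $D'$, and in particular there is no loop at $k$.
Put $A=\calA_D$, $A'=\calA_{D'}$ and $e=1-e_k$.
We have $e_kA=\kk e_k=A'e_k$.
By \eqref{eq_mutation}, the two gradings agree on $eBe$, so $eAe=eA'e$.
Call this algebra $C$.

Each arrow $b$ lies in $D$ and each arrow $a$ lies in $D'$.
The cycle around a node has degree $1$ in both gradings, so $W_{ba}$ has degree $0$ in both.
Take the degree zero part of \eqref{eq_left} for $d_D$.
Take also the degree zero part of \eqref{eq_right} for $d_{D'}$, and multiply it by $e$ on the right.
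We obtain exact sequences
\begin{gather}
0\to\bigoplus_b Ae_{\hd(b)}\xrightarrow{\cdot W_{ba}}\bigoplus_a Ae_{\tl(a)}\to Ae_k\to S_k\to0,
\label{eq_left0}\\
0\to\bigoplus_a e_{\tl(a)}C\xrightarrow{W_{ba}\cdot}\bigoplus_b e_{\hd(b)}C\to e_kA'e\to0.
\label{eq_right0}
\end{gather}
Since $e_kAe=0$, applying $\Hom_A(-,Ae)$ to the projective resolution \eqref{eq_left0} leaves only the map $W_{ba}\cdot$ of \eqref{eq_right0}, in degrees $1$ and $2$.
Therefore $\Ext_A^n(S_k,Ae)=0$ for $n\neq2$, and $\Ext_A^2(S_k,Ae)\cong e_kA'e$ as right $C$-modules.
The same resolution gives $\Ext_A^n(S_k,S_k)=0$ for $n\ne0$.
Moreover, $Ae$ is projective and $\Hom_A(Ae,S_k)=0$.

It follows that the perfect complex $T\coloneqq S_k[-2]\oplus Ae$ satisfies $\Hom(T,T[n])=0$ for $n\ne0$, and
\[
\End(T)\cong\begin{pmatrix}\kk&e_kA'e\\0&C\end{pmatrix}\cong A'.
\]
By \eqref{eq_left0}, the thick subcategory generated by $T$ contains $Ae_k$, and hence $A$.
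Rickard's theorem now gives the equivalence.
\end{proof}

\end{document}
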